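\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\br}{\operatorname{br}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof that all links are semiholomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial in $u$, $v$ and $\overline{v}$, viewed as a map $\C^2\to\C$, is called semiholomorphic. Bode proved that the closure of any braid on $s$ strands is the link of a weakly isolated singularity of such a polynomial, of degree $s$ in $u$. We give a short, self-contained proof, in which the polynomial is obtained from the braid word by a closed formula. For a word of length $\ell$ its degree is at most $2\ell+2s-1$, whereas the earlier bound is of order $s^2\ell$.
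\end{abstract}

\maketitle

\section{Introduction}

Akbulut and King \cite{ak} showed that every link in the 3-sphere is the link of a weakly isolated singularity of a polynomial map $f:\R^4\to\R^2$. Here the origin $O$ is a \emph{weakly isolated singularity} if $f(O)=0$, $Df(O)=0$, and $Df$ has rank 2 at all other zeros of $f$ near $O$. Its \emph{link} $L_f$ is the intersection of $f^{-1}(0)$ with a sufficiently small sphere $S^3_\rho$ centred at $O$.

Bode \cite{bode:ak} proved that $f:\C^2\to\C$ can be taken to be \emph{semiholomorphic}, that is, a polynomial in $u$, $v$ and $\overline{v}$, and that it can be constructed from any braid that closes to the link. His proof starts from the trigonometric parametrization of the strands found in \cite{bodepoly}. It perturbs this parametrization in several stages until its projection is generic, chooses signs for the resulting crossings, and solves a second interpolation problem to find a term that resolves these crossings correctly. A modification of the same construction appears in \cite{bh}.

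We reprove the theorem \cite[Theorem 1.1]{bode:ak} without parametrizing any strands. Instead, we fix one polynomial $P$ in a single variable and move only its constant term. The whole braid is then encoded by one plane curve, which can be written down.

\begin{theorem}\label{thm:main}
Let $B$ be a braid on $s\geq2$ strands. The function $f$ defined by Algorithm 1 in Section \ref{sec:algo} is a semiholomorphic polynomial with $\deg_u(f)=s$. It has a weakly isolated singularity at the origin, and $L_f$ is ambient isotopic to the closure of $B$.
\end{theorem}

The algorithm has no genericity conditions and no small parameters. It also gives a lower degree.

\begin{theorem}\label{thm:bound}
If $B$ is given by a word of length $\ell\geq1$, then
\[
\deg(f)=2s\lceil \ell/s\rceil+1\leq 2\ell+2s-1.
\]
\end{theorem}

\begin{corollary}\label{cor}
If the closure of $B$ is a knot, then $\deg(f)\leq4\ell+1$.
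\end{corollary}

The bounds in \cite[Theorem 1.2 and Corollary 1.3]{bode:ak} both exceed $s\ell(s+2)$, so they follow from Theorem \ref{thm:bound}.

The hypothesis $s\geq2$ is forced by the condition $Df(O)=0$.\footnote{Suppose that $f=a(v)u+b(v)$ has a weakly isolated singularity. Then $a(0)=0$ and $b=O(|v|^2)$, so $f$ vanishes on the line $v=0$. Regularity along this line makes $Da(0)$ invertible. Hence $u=-b/a=O(|v|)$ is a second branch of $f^{-1}(0)$ at $O$, and $L_f$ is not a knot.} The one-strand braid is realized by $f=u$ if a regular point is allowed, and its closure is in any case that of the 2-braid $\sigma_1$.

Our proof combines two known ideas. The first is the central idea of \cite{bode:ak}: run twice through a singular braid, rescale as in \cite{bode:ralg}, and add a term that is odd in $v$, so that one copy is resolved into the desired braid and the other into the trivial braid. The second is to produce braids as the roots of $P(z)=\gamma(t)$, where the loop $\gamma$ winds around the critical values of $P$. This is classical. Rudolph \cite[\S3]{rudolph} works out the quadratic and cubic cases by comparing real parts of roots, as we do, and the general case is described by Bode and Hirasawa \cite[Section 2]{bh}. Recently Suciu \cite{suciu} used a cubic with moving constant term and an imaginary resolving term to realize certain homogeneous 3-braids by singularities that are even isolated. Our contribution is the observation that, for a curve that touches the real axis at the critical values, the resolving term can be the same for all braids: it is $\rmi\Im v$, times a power of $|v|$.

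Section \ref{sec:background} fixes conventions and Section \ref{sec:algo} states the algorithm. Section \ref{sec:steps} establishes the properties of its ingredients. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the degree is computed in Section \ref{sec:bounds}.

\section{Background}\label{sec:background}

The braid group $\mathbb{B}_s$ is the fundamental group of the space of configurations of $s$ distinct, unordered points in $\C$. Call a configuration \emph{separated} if its points have distinct real parts. Ordering the points by real part identifies the separated configurations with a convex subset of $\C^s$, so this set can serve as the base point. Thus every path of configurations with separated endpoints defines a braid. This braid is multiplicative under concatenation, is unchanged by homotopies that keep the endpoints separated, and is trivial if the path is separated throughout. The Artin generator $\sigma_j$ is the counterclockwise half-turn of the $j$th and $(j+1)$st points from the left, which agrees with the convention of \cite{bode:ak}.

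A loop of configurations traces out a closed braid in a solid torus $\C\times\rho S^1\subset\C^2$. The radial projection $x\mapsto\rho x/|x|$ is a standard embedding of this solid torus in $S^3_\rho$, and the image of the closed braid is the \emph{closure} of the braid. Every link is such a closure \cite{alexander}.

We write $v=r\rme^{\rmi t}$, and $\HH$ denotes the open upper half-plane.

\section{An outline of the algorithm}\label{sec:algo}

The input is a word $B=\sigma_{j_1}^{\varepsilon_1}\cdots\sigma_{j_\ell}^{\varepsilon_\ell}$ with $\varepsilon_n=\pm1$ and $\ell\geq1$. The trivial braid may be entered as $\sigma_1\sigma_1^{-1}$.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item[Step 1:] Let $P(z)=\prod_{j=1}^s(z-2^j)$. Let $a_1<\dots<a_{s-1}$ be its critical points and $c_j=P(a_j)$ its critical values.
\item[Step 2:] Put $t_n=\frac{(2n-1)\pi}{2\ell}$ for $n=1,\dots,\ell$, and
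\[
X(t)=\sum_{n=1}^{\ell}\bigl(c_{j_n}+\varepsilon_n\sin 2(t-t_n)\bigr)
\left(\frac{\sin\ell(t-t_n)}{\ell\sin(t-t_n)}\right)^{2}.
\]
\item[Step 3:] Put $k=\lceil\ell/s\rceil$ and
\begin{align}
\gamma_r(t)&=X(t)+\rmi\,(\cos^2\ell t-r\sin t),\label{eq:gamma}\\
f(u,r\rme^{\rmi t})&=r^{2ks}\bigl(P(u/r^{2k})-\gamma_r(t)\bigr).\label{eq:f}
\end{align}
\end{enumerate}
\medskip

The picture behind these formulas is as follows. The curve $\gamma_0$ has period $\pi$ and lies in the closed upper half-plane. It touches the real axis at $c_{j_1},\dots,c_{j_\ell}$ in turn, moving to the right or to the left according to the sign $\varepsilon_n$. For $0<t<\pi$ the term $-\rmi r\sin t$ pushes it down, so that it passes under each of these critical values and picks up one letter of $B$ each time. For $\pi<t<2\pi$ the same term lifts it into $\HH$, where no braiding takes place.

\section{The individual steps}\label{sec:steps}

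\subsection{The roots of $P-w$ (Step 1)}

By Rolle's theorem the critical points of $P$ are real and simple, with $2^j<a_j<2^{j+1}$. Moreover, $|c_j|$ is the maximum of $|P|$ on $[2^j,2^{j+1}]$.

\begin{lemma}\label{lem:P}
\leavevmode
\begin{enumerate}
\item[(a)] The critical values $c_j$ are distinct.
\item[(b)] For $w\in\HH$ the roots of $P-w$ form a separated configuration.
\item[(c)] Apart from the double root $a_j$, the roots of $P-c_j$ are simple. Of these, $j-1$ lie strictly to the left of the line $\Re z=a_j$, and $s-j-1$ strictly to its right.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j\leq s-2$ we have
\[
|c_{j+1}|\geq|P(2a_j)|=\frac{2^s(a_j-1)}{2^s-a_j}\,|c_j|>|c_j|.
\]

(b) The roots are simple because the critical values are real. For fixed $x$,
\begin{equation}\label{eq:mono}
|P(x+\rmi y)|^2=\prod_{j=1}^s\bigl((x-2^j)^2+y^2\bigr)
\end{equation}
is strictly increasing in $|y|$. So two distinct roots with the same real part would be complex conjugates, and $w$ would be real.

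(c) The first claim follows from (a). By \eqref{eq:mono} we have $|P|\geq|c_j|$ on the line $\Re z=a_j$, with equality only at $a_j$. For $0\leq\lambda<1$ the polynomial $P-\lambda c_j$ therefore has no root on this line, and so it has $j$ roots to the left of it, as $P$ does. As $\lambda\to1$, two roots tend to $a_j$. They are real and lie on opposite sides of $a_j$, since $a_j$ is a strict local maximum of $|P|$ on $\R$. The other roots tend to points off the line.
\end{proof}

Let $\omega$ be a path in $\C\setminus\{c_1,\dots,c_{s-1}\}$ with endpoints in $\HH$. By (b), the roots of $P-\omega(t)$ define a braid $\br(\omega)$, and this braid is trivial if $\omega$ stays in $\HH$. We call $\omega$ a \emph{dip under $c_j$} if $\Re\omega$ is strictly monotone, takes the value $c_j$ at a moment when $\Im\omega<0$, and takes no other critical value. The \emph{sign} of the dip is $+1$ if $\Re\omega$ increases and $-1$ if it decreases.

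\begin{lemma}\label{lem:dip}
If $\omega$ is a dip under $c_j$ with sign $\varepsilon$, then $\br(\omega)=\sigma_j^{\varepsilon}$.
\end{lemma}

\begin{proof}
The paths $c_j+\eta(\omega-c_j)$, $0<\eta\leq1$, are all dips, so we may assume that $\omega$ lies in an arbitrarily small disk $D$ centred at $c_j$. Close $\omega$ up by a segment in $D\cap\HH$. This does not change the braid, and the resulting loop has winding number $\varepsilon$ about $c_j$.

If $D$ is small, then by Lemma \ref{lem:P}(c) two fixed vertical lines divide the roots of $P-w$, for all $w\in D$, into $j-1$ on the left, two in the middle and $s-j-1$ on the right. So $\br(\omega)$ consists of three braids side by side. The outer roots remain simple on all of $D$, and $D$ is contractible, so the outer braids are trivial. Near $a_j$ we have $P-c_j=\zeta^2$ for a holomorphic coordinate $\zeta$. Hence the difference of the two middle roots is $\sqrt{w-c_j}$ times a holomorphic function without zeros on $D$. Along the loop this difference turns through the angle $\varepsilon\pi$, which gives $\sigma_j^\varepsilon$.
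\end{proof}

\subsection{The formulas for $X$ and $f$ (Steps 2 and 3)}

Step 2 is the classical Hermite--Fej\'er interpolation formula. The Fej\'er kernel
\[
K(t)=\left(\frac{\sin\ell t}{\ell\sin t}\right)^2=\frac1{\ell^2}\sum_{|m|<\ell}(\ell-|m|)\,\rme^{2\rmi mt}
\]
satisfies $K(0)=1$ and $K'(0)=0$, and it has a double zero at $t_n-t_{n'}$ whenever $n\neq n'$. Therefore
\begin{equation}\label{eq:X}
X(t_n)=c_{j_n},\qquad X'(t_n)=2\varepsilon_n.
\end{equation}

Both $X(t)$ and $\cos^2\ell t$ are linear combinations of the functions $\rme^{2\rmi mt}$ with $|m|\leq\ell\leq ks$, and $r^{2ks}\rme^{2\rmi mt}=v^{ks+m}\overline{v}^{\,ks-m}$. Hence $Q=r^{2ks}\gamma_0(t)$ is a homogeneous polynomial of degree $2ks$ in $v$ and $\overline{v}$, and \eqref{eq:f} reads
\begin{equation}\label{eq:poly}
f(u,v)=\prod_{j=1}^s\bigl(u-2^j(v\overline{v})^k\bigr)-Q(v,\overline{v})+\tfrac12(v\overline{v})^{ks}(v-\overline{v}).
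\end{equation}
This is a semiholomorphic polynomial with $\deg_u(f)=s$ and $f(u,0)=u^s$. All its monomials have degree at least $s\geq2$, so $f(O)=0$ and $Df(O)=0$.

\section{Weakly isolated singularities}\label{sec:proof}

The following two lemmas complete the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:loop}
There are $\delta,\kappa\in(0,1)$ such that for $0<r\leq\delta$ the loop $\gamma_r:[0,2\pi]\to\C$ stays at distance at least $\kappa r$ from every $c_j$ and satisfies $\br(\gamma_r)=B$.
\end{lemma}

\begin{proof}
By \eqref{eq:X} there are disjoint closed intervals $I_n\subset(0,\pi)$, centred at $t_n$, on which $\varepsilon_nX'\geq1$ and $X$ takes no critical value other than $c_{j_n}$. The zeros of $\cos\ell t$ in $[0,2\pi]$ are the points $t_n$ and $t_n+\pi$. So we can choose $\delta\in(0,1)$ such that
\begin{itemize}
\item $\sin t\geq\delta$ and $|X(t)-c_j|\geq\delta$ for $t\in I_n$ and $j\neq j_n$;
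\item $\cos^2\ell t\geq2\delta$ outside the interiors of the intervals $I_n$ and $I_n+\pi$.
\end{itemize}
Let $0<r\leq\delta$. On $I_n+\pi$ we have $-r\sin t\geq\delta r$. Together with the second condition this gives
\begin{equation}\label{eq:up}
\Im\gamma_r\geq\delta r\quad\text{outside the interiors of } I_1,\dots,I_\ell.
\end{equation}
On $I_n$ we have $\Re\gamma_r=X$ and $\gamma_r(t_n)=c_{j_n}-\rmi r\sin t_n$, so $\gamma_r|_{I_n}$ is a dip under $c_{j_n}$ with sign $\varepsilon_n$. The rest of the loop lies in $\HH$. Lemma \ref{lem:dip} now gives $\br(\gamma_r)=\sigma_{j_1}^{\varepsilon_1}\cdots\sigma_{j_\ell}^{\varepsilon_\ell}=B$.

By \eqref{eq:up} and the first condition, $d=|\gamma_r(t)-c_j|$ is at least $\delta r$ unless $t\in I_n$ and $j=j_n$ for some $n$. In that case $|t-t_n|\leq|X(t)-c_{j_n}|\leq d$, and so
\[
\delta r\leq r\sin t=\cos^2\ell t-\Im\gamma_r(t)\leq\ell|t-t_n|+d\leq(\ell+1)d.
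\]
Thus $\kappa=\delta/(\ell+1)$ works.
\end{proof}

\begin{lemma}\label{lem:link}
The origin is a weakly isolated singularity of $f$, and $L_f$ is ambient isotopic to the closure of $B$.
\end{lemma}

\begin{proof}
The only zero of $f$ with $v=0$ is $O$. For $0<r\leq\delta$ the zeros of $f(\cdot,r\rme^{\rmi t})$ are $u=r^{2k}z$, where $P(z)=\gamma_r(t)$. By Lemma \ref{lem:loop} they are simple, so $\partial f/\partial u\neq0$ and $Df$ has rank 2 there. Hence the singularity is weakly isolated. By the same lemma, $f^{-1}(0)$ meets $\C\times rS^1$ in the closed braid $B$.

It remains to pass from the solid torus to the sphere, which we do by the usual device of interpolating between their equations. Let $M$ bound the moduli of the roots of $P-w$ for all $w$ within distance 1 of the loops $\gamma_r$, $r\leq\delta$. The open disk of radius $\kappa r$ about $\gamma_r(t)$ contains no critical value, so each root $z$ is a holomorphic function of $w$ on this disk. Cauchy's estimate gives $|dz/dw|\leq M/(\kappa r)$ at its centre. Since $|\partial_r\gamma_r|\leq1$, each zero $u=r^{2k}z$ satisfies
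\[
|u|\leq Mr^2,\qquad|\partial_ru|\leq(2k+\kappa^{-1})Mr.
\]
Consequently there is an $r_0\in(0,\delta)$ such that
\begin{equation}\label{eq:transverse}
\partial_r\bigl(\lambda|u|^2+r^2\bigr)\geq2r-2(2k+\kappa^{-1})M^2r^3>0
\qquad(0<r\leq r_0,\ 0\leq\lambda\leq1).
\end{equation}

The surface $V=f^{-1}(0)\cap\{0<|v|\leq r_0\}$ is an $s$-sheeted covering of the punctured $v$-disk, so it is foliated by the lifts of the radii. Fix $\rho\in(0,r_0)$ and let $\Sigma_\lambda=\{\lambda|u|^2+|v|^2=\rho^2\}$. Along each lifted radius, $\lambda|u|^2+r^2$ runs from $0$ to at least $r_0^2$ with positive derivative, by \eqref{eq:transverse}. So each lifted radius meets $\Sigma_\lambda$ exactly once, transversely, and the sets $V\cap\Sigma_\lambda$, $0\leq\lambda\leq1$, form a smooth family of closed 1-manifolds. Radial projection embeds each $\Sigma_\lambda$ in $S^3_\rho$ and turns this family into a smooth isotopy of links, which extends to an ambient isotopy. At $\lambda=0$ the link is the closure of $B$, and at $\lambda=1$ it is $f^{-1}(0)\cap S^3_\rho=L_f$.
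\end{proof}

\section{Upper bounds on the degree}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:bound} and Corollary \ref{cor}]
The first two terms of \eqref{eq:poly} have degree at most $2ks$, and the last has degree $2ks+1$. Since $ks=s\lceil\ell/s\rceil\leq\ell+s-1$, Theorem \ref{thm:bound} follows. If the closure of $B$ is a knot, then each of the $s-1$ generators occurs in the word. Hence $s\leq\ell+1$ and $2\ell+2s-1\leq4\ell+1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ak} S. Akbulut and H. C. King. \textit{All knots are algebraic}. Comment. Math. Helv. \textbf{56} (1981), 339--351.

\bibitem{alexander} J. W. Alexander. \textit{A lemma on systems of knotted curves}. Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem{bode:ralg} B. Bode. \textit{Constructing links of isolated singularities of polynomials $\R^4\to\R^2$}. J. Knot Theory Ramifications \textbf{28}, no. 1 (2019), 1950009.

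\bibitem{bode:ak} B. Bode. \textit{All links are semiholomorphic}. arXiv:2211.12329 (2022).

\bibitem{bodepoly} B. Bode and M. R. Dennis. \textit{Constructing a polynomial whose nodal set is any prescribed knot or link}. J. Knot Theory Ramifications \textbf{28}, no. 1 (2019), 1850082.

\bibitem{bh} B. Bode and M. Hirasawa. \textit{Saddle point braids of braided fibrations and pseudo-fibrations}. Res. Math. Sci. \textbf{11}, no. 2 (2024), article 33; arXiv:2309.04972.

\bibitem{rudolph} L. Rudolph. \textit{Algebraic functions and closed braids}. Topology \textbf{22} (1983), 191--202.

\bibitem{suciu} A. I. Suciu. \textit{Generalized Borromean rings as real algebraic links, and the geometry of their complements}. arXiv:2612.41601 (2026).

\end{thebibliography}

\end{document}
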